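# Holonomicity without Frobenius structure: the exact condition on curves, and a test by curves in every dimension

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with uniformizer $\pi$, perfect residue field $k$ and fraction field $K$. Let $\mathfrak X$ be a smooth, separated, quasi-compact formal $\mathcal V$-scheme, with special fibre $X$ of dimension $d$. Let $T\subset X$ be a divisor, and write $\mathcal D^\dagger=\mathcal D^\dagger_{\mathfrak X,\mathbb Q}$.

An *isocrystal on $(\mathfrak X,T)$* is an isocrystal on $X\setminus T$ overconvergent along $T$, viewed as a coherent $\mathcal D^\dagger({}^\dagger T)$-module. A $\mathcal D^\dagger$-module is *holonomic* if it is coherent and $\mathcal Ext^i(-,\mathcal D^\dagger)$ vanishes on it for $i\ne d$. It is *overcoherent* if it remains coherent after any smooth pullback followed by localization outside any divisor.

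### Previous results

With a Frobenius structure, isocrystals are holonomic ([NT] for curves, [CT] in general). Without one, they need not be coherent. The best results I know are the following.

* Caro [C1] proves holonomicity on projective curves, for complexes that are generically isocrystals, under the condition (NL-NL). At every singular point, the exponents and their differences must be non-Liouville. The same is required of the endomorphism module of the part of positive slope.
* In any dimension, Caro–Tsuzuki [CT] and Caro [C5] prove overholonomicity for isocrystals that acquire $\Sigma$-unipotent monodromy after a generically étale alteration. Here $\Sigma\subset\mathbb Z_p/\mathbb Z$ is a *group* of non-Liouville numbers.
* For de Rham cohomology on curves, Poineau–Pulita [PP] extend the finiteness theorem of Christol–Mebkhout [CM]. They characterize finiteness by a Fredholm property. Their condition on exponents is a sufficient one and involves the differences.
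* Kedlaya and Kedlaya–Shiho [K2] obtain partial decompositions on annuli when some differences are Liouville.

### New results

Say that $a\in\mathbb Z_p$ has **type one** if
$$v_p(a-h)=o(h)\qquad\text{as the integer }h\to+\infty .$$
This condition is one-sided: $a$ is non-Liouville exactly when both $a$ and $-a$ have type one.

An isocrystal on a curve has **type one at $x$** if all entries of the Christol–Mebkhout exponent of its slope-zero part at $x$ have type one. The sign convention is that a generator $v$ with $t\partial_t v=av$ has exponent $a$. Lemma 2.1 shows that the choice of exponent does not matter. Independence of the coordinate follows from Theorem A, whose proof works in any coordinate.

**Theorem A.** *Let $\mathfrak X$ be a smooth formal curve and $T\subset Z$ divisors. Let $\mathcal G\in D^b_{\rm coh}(\mathcal D^\dagger({}^\dagger T))$ be such that every $\mathcal H^l(\mathcal G({}^\dagger Z))$ is an isocrystal on $(\mathfrak X,Z)$. The following are equivalent.*

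1. *$\mathcal G\in D^b_{\rm hol}(\mathcal D^\dagger)$.*
2. *$\mathcal G\in D^b_{\rm coh}(\mathcal D^\dagger)$.*
3. *Every $\mathcal H^l(\mathcal G({}^\dagger Z))$ has type one at every point of $T$.*

*If $\mathfrak X$ is proper and $\mathcal G$ is an isocrystal on $(\mathfrak X,T)$, they are also equivalent to:*

4. *$H^1_{\rm rig}(X\setminus T,\mathcal G)$ is finite-dimensional.*

This replaces the main theorem of [C1] by an equivalence. Projectivity, the condition on differences, the condition on the part of positive slope and the conditions at $Z\setminus T$ are all removed. Only half of the non-Liouville condition remains, and that half is necessary.

Now let $T$ have strict normal crossings. An isocrystal is *tame* ("regular" in [K3]) if its differential module over the Robba ring at each generic point of $T$ has only slope zero.

**Theorem B.** *For a tame isocrystal $\mathcal E$ on $(\mathfrak X,T)$, in any dimension, the following are equivalent.*

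1. *$\mathcal E$ is holonomic.*
2. *$\mathcal E$ is $\mathcal D^\dagger$-coherent.*
3. *For every smooth curve $C\subset X$ meeting $T$ transversally at a smooth point $x$ of $T$, the restriction $\mathcal E|_C$ has type one at $x$.*

**Theorem C.** *Let $E$ be any overconvergent isocrystal on a smooth $k$-variety $U$. The following are equivalent.*

1. *For every morphism $g:C\to U$ from a smooth curve, $g^*E$ has type one at all points at infinity of $C$.*
2. *For every such $g$, the space $H^1_{\rm rig}(C,g^*E)$ is finite-dimensional.*
3. *For every $(\mathfrak X,T)$, with $T$ an arbitrary divisor, and every $g:X\setminus T\to U$, the isocrystal $g^*E$ on $(\mathfrak X,T)$ is holonomic.*

*These conditions imply that all $H^i_{\rm rig}(U,E)$ are finite-dimensional. If $U=X\setminus T$ with $\mathfrak X$ proper, they hold if and only if $E$ is overcoherent on $\mathfrak X$.*

Theorem C uses Kedlaya's tame reduction theorem [K3, Theorem 3.1.3], stated in §7. Theorems A and B do not.

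**Example.** Put $n_0=1$, $n_{j+1}=p^{n_j}$, $s_j=\sum_{i\le j}p^{n_i}$ and $a=-\lim s_j$. Since $v_p(-a-s_j)\ge s_j/2$, the number $-a$ does not have type one.

On the other hand, $ea$ has type one for every $e\geq1$. Indeed, for large $h$ take $j$ minimal with $p^{n_{j+1}}>2h$. Then $v_p(ea-h)=v_p(h+es_j)=O(\log h)$.

By Borel–Cantelli, there is $b\in\mathbb Z_p$ such that all positive multiples of $b$ and of $-a-b$ have type one. The isocrystal $t^a(1-t)^b$ on $\mathbb P^1\setminus\{0,1,\infty\}$ is then holonomic and overcoherent, while the dual isocrystal is not coherent. So it lies outside the classes of [C1], [CT] and [C5].

**Method.** The proof in [C1] uses algebrization, and [CT] uses logarithmic extensions. Neither is available here. Instead we lower the order of poles up to an exponentially small error (§4). A compactness argument in the style of Cartan–Serre and Kiehl turns this into coherence (§3).

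## 2. Preliminaries

### 2.1. Charts

A *chart* is $\mathfrak X=\operatorname{Spf}A$ with étale coordinates $t_1,\dots,t_d$ such that:

* $T$ is the union of the $T_i=\{t_i=0\}$ for $1\le i\le r$, and $t_{r+1},\dots,t_d$ are units;
* every $T_I=\bigcap_{i\in I}T_i$, including $T_\emptyset=X$, is nonempty and irreducible.

Charts cover any strict normal crossings divisor.

Let $A_\lambda$ be the affinoid algebra of $\{|t_1|,\dots,|t_r|\ge\lambda\}$. Its elements have Laurent expansions $\sum f_{\mathbf q}t^{\mathbf q}$ in $t_1,\dots,t_r$, with coefficients in $(A/(t_1,\dots,t_r))_K$. For $\rho\in[\lambda,1]^r$ put $|f|_\rho=\sup|f_{\mathbf q}|\rho^{\mathbf q}$. This norm is multiplicative, and $\log|f|_\rho$ is convex in $\log\rho$. The spectral norm of $A_\lambda$, which defines its topology, is
$$\|f\|_\lambda=\max_{\rho\in\{\lambda,1\}^r}|f|_\rho .$$
To see this, extend scalars without changing $k$ so that $\lambda=|\varpi|$. The model $A\langle z_1,\dots,z_r\rangle/(z_it_i-\varpi)$ has reduced special fibre with components $T_I\times\mathbb A^I$, and these give the displayed norms.

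An isocrystal $\mathcal E$ of rank $n$ gives finite projective $A_\lambda$-modules with connection $E_\lambda$, for $\lambda_0\le\lambda<1$. Put $E=\Gamma(\mathfrak X,\mathcal E)=\bigcup E_\lambda$. The inclusions have dense image. We may increase $\lambda_0$.

Write $E_{\lambda_0}$ as a direct summand of $A_{\lambda_0}^N$. This gives norms, Laurent expansions and a finite set $\mathcal B$ of generators. The presentation of $A_\lambda$ as a Laurent localization has two consequences.

* Every $x\in E_\lambda$ is a convergent sum
$$x=\sum_{\mathbf h\in\mathbb N^r,\ b\in\mathcal B}a_{\mathbf h,b}\,t^{-\mathbf h}b,\qquad a_{\mathbf h,b}\in A_K,\quad |a_{\mathbf h,b}|\le C\|x\|_\lambda\lambda^{|\mathbf h|}.\tag{1}$$
* A continuous $A_K$-linear map $\phi$ from $E_\lambda$ to a Banach $A_K$-module extends continuously to $E_\mu$ if $|\phi(t^{-\mathbf h}b)|=O(\mu^{-|\mathbf h|})$.

For a sequence $x=(x_h)$ we write
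$$\gamma_\rho(x)=\limsup|x_h|_\rho^{1/h},\qquad \Gamma_\lambda(x)=\limsup\|x_h\|_\lambda^{1/h}.$$

### 2.2. Functional calculus

Put $\theta_j=t_j\partial_j$ and $\partial_j^{[s]}=\partial_j^s/s!$, so that $\binom{\theta_j}{s}=t_j^s\partial_j^{[s]}$. The intrinsic radius $IR_j(\rho)$ is given by
$$IR_j(\rho)^{-1}=\max\Big(1,\ \max_{b\in\mathcal B}\limsup_s\big|\tbinom{\theta_j}{s}b\big|_\rho^{1/s}\Big).$$
The function $-\log IR_j$ is finite, nonnegative and convex in $\log\rho$. It vanishes at $(1,\dots,1)$.

Suppose that $\theta=\theta_j$ has intrinsic radius $1$ at $\rho$. Then the Taylor solutions on the generic disc have logarithmic growth of order at most $n-1$ (Dwork; see [DR]). In particular $\binom\theta s$ has operator norm $O(s^n)$ for $|\cdot|_\rho$.

Let $f=\sum c_s\binom zs$ be a function on $\mathbb Z_p$ that is analytic on each closed disc of radius $p^{-m}$. Let $|f|_m$ be the largest of its Gauss norms on these discs. Amice's theorem [A] gives $|c_s|\le|\lfloor s/p^m\rfloor!|\,|f|_m$. Hence $f(\theta)=\sum c_s\binom\theta s$ converges, and
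$$|f(\theta)x|_\rho\le C_\rho\,p^{nm}|f|_m\,|x|_\rho .\tag{2}$$
By density of polynomials, $f\mapsto f(\theta)$ is multiplicative and $f(\theta)t^q=t^qf(\theta+q)$.

Let $e_{a,m}$ be the projector given by the indicator function of $a+p^m\mathbb Z_p$. Elements of its image have *weight $a$ modulo $p^m$*. Equivalently, for each $p^m$-th root of unity $\zeta$, the Taylor action $\zeta^\theta$ of $t\mapsto\zeta t$ multiplies them by $\zeta^a$. Thus weights add under horizontal pairings. A function has weight $a$ exactly when it involves only powers $t^q$ with $q\equiv a\pmod{p^m}$.

### 2.3. Exponents

Let $P$ be a differential module of rank $n$ on an open annulus, with intrinsic radius $1$ at all radii. Let $J$ be a closed interval of radii of positive length, and $P_J$ the module of sections over $J$.

A tuple $(a_1,\dots,a_n)\in\mathbb Z_p^n$ is an *exponent on $J$* if, for each $m\geq1$, there is a basis $v_{m,1},\dots,v_{m,n}$ of $P_J$ such that:

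* $v_{m,l}$ has weight $a_l$ modulo $p^m$;
* the transition matrix from a fixed basis, and its inverse, have norm at most $p^{O(m)}$.

Exponents exist. Any two, $a$ and $a'$, are *weakly equivalent*: there is $c$ such that, for every $m$ and after a permutation depending on $m$, each $a_l-a'_l$ is congruent modulo $p^m$ to an integer of absolute value at most $cm$. These results are due to Christol–Mebkhout and Dwork; see [K2, Theorem 3.4.16] and [K1, §13.5].

**Lemma 2.1.** *If all entries of one exponent have type one, the same holds for every exponent on every $J$.*

*Proof.* An exponent on an interval is an exponent on its subintervals, so it suffices to compare weakly equivalent tuples. Suppose $a_l$ does not have type one. For small $\epsilon<1/(2c)$, there are infinitely many $h>0$ with $a_l\equiv h\pmod{p^m}$, where $m=\lfloor\epsilon h\rfloor$. For each such $h$, some entry of $a'$ is congruent modulo $p^m$ to an integer in $[h/2,3h/2]$. One entry occurs infinitely often, and it does not have type one. ∎

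### 2.4. Curve charts

Let $d=r=1$, and let $M$ be the restriction of $E_{\lambda_0}$ to the annulus $\lambda_0<|t|<1$. After increasing $\lambda_0$, the slope decomposition [K1, Theorem 12.6.4] gives $M=M^0\oplus M^+$. Here $M^0$ has intrinsic radius $1$. The intrinsic subsidiary radii of $M^+$ have the form $\rho^\beta$, with constants $\beta>0$.

**Lemma 2.2.** *For $a\in\mathbb Z_p$, the operator $\theta-a$ is bijective on $M^+$. For each $\rho$, its inverse is bounded for $|\cdot|_\rho$, uniformly in $a$.*

*Proof.* Twisting by $t^{-a}$ does not change the radii. So the twist has no horizontal section, and every extension of the trivial module by it splits, by decomposition according to radii. This holds over the completed field $F_\rho$ at the Gauss point [K1, Theorem 10.6.2]. It also holds over the open annulus, because the radii are log-affine and separated [K1, Theorem 12.4.2].

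Thus $\theta-a$ is bijective on $M^+$ and on the Banach space $M^+\otimes F_\rho$. On the latter, its inverse is a continuous function of $a$ in the compact set $\mathbb Z_p$. ∎

**Lemma 2.3 (polar parts).** *Every section $y$ of $M$ over an interval $J$ can be written $y=g+z$ so that, for all $\rho\in J$, we have $g\in E_\rho$, the section $z$ extends to $(\lambda_0,\rho]$, and*
$$\|g\|_\rho\le C|y|_\rho,\qquad |z|_\sigma\le C|y|_\rho\quad(\lambda_0<\sigma\le\rho).$$

*Proof.* First let $y=\sum y_qt^q$ be a function. Since $A/t^q\simeq(A/t)[t]/t^q$, for each $q\ge1$ there is $g_q\in A_K$ with $g_q\equiv y_{-q}\pmod {t^q}$ and $|g_q|\le|y_{-q}|$. Put $g=\sum g_qt^{-q}$. Then $y-g$ involves only nonnegative powers of $t$, and the bounds hold with $C=1$.

In general, do this in each of the $N$ coordinates and apply the projector onto $E_{\lambda_0}$. ∎

### 2.5. Tame charts

Write $\sigma^{(i)}=(1,\dots,\sigma,\dots,1)$, with $\sigma$ in place $i$. Tameness says that $IR_i(\sigma^{(i)})=1$ for $i\le r$ and $\sigma$ near $1$.

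**Lemma 2.4.** *If $\mathcal E$ is tame then, after increasing $\lambda_0$, we have $IR_j(\rho)=1$ for all $j\le d$ and all $\rho\in[\lambda_0,1]^r$.*

*Proof.* Fix $i\le r$ and $j\ne i$. Let $P$ be the induced module on a closed $t_i$-annulus near the boundary, over the completed fraction field of $A/t_i$.

The summand $P_m=e_{0,m}P$, formed with $\theta_i$, is stable under $\partial_j$, and $P=\bigoplus_{0\le q<p^m}t_i^qP_m$. So $P_m$ is a $\partial_j$-module of rank $n$ on the annulus with coordinate $t_i^{p^m}$. Its $\partial_j$-radius at $\sigma^{p^m}$ is $IR_j(\sigma^{(i)})$.

By Kedlaya–Xiao [KX, §2.2], the logarithm of the $\partial_j$-radius of a rank $n$ module on an annulus is continuous and piecewise affine, with slopes in $\frac1{n!}\mathbb Z$. Hence the slopes of $\log IR_j(\sigma^{(i)})$ lie in $\frac{p^m}{n!}\mathbb Z$ for every $m$, so they vanish. By convexity $IR_j(\sigma^{(i)})\to1$ as $\sigma\to1$. Thus it equals $1$.

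So $-\log IR_j$ vanishes on all the axes near the origin. By convexity it vanishes on their convex hull, which contains a small box. ∎

## 3. A criterion for coherence

Consider the following condition on a chart.

**(R)** For every $i\le r$, $b\in\mathcal B$ and $\lambda\in(\lambda_0,1)$, there are $\epsilon>0$, $\lambda'\in[\lambda_0,\lambda)$ and sequences $g_h,x_h$ of at most exponential growth in $E_{\lambda'}$ such that
$$t_i^{-h}b=\partial_i^{[\lceil\epsilon h\rceil]}g_h+x_h,\qquad\Gamma_\lambda(g)\le\lambda^{\epsilon-1},\qquad\Gamma_\lambda(x)<\lambda^{-1}.$$

**Proposition 3.1.** *If (R) holds, then $\mathcal E$ is $\mathcal D^\dagger$-coherent.*

Let $D=A_K[\partial_1,\dots,\partial_d]$, $D_m=\Gamma(\mathfrak X,\widehat{\mathcal D}^{(m)}_{\mathbb Q})$ and $D^\dagger=\varinjlim D_m$. We use these facts from [B1, §§3, 4.4].

* $D_m$ is a noetherian Banach algebra in which $D$ is dense.
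* In $D_m$ we have $|\partial_i^{[s]}|\le\omega_m^{-s}$, where $\omega_m=p^{-1/(p^m(p-1))}$.
* For each $m$ and all $\mu$ close enough to $1$, $E_\mu$ is a Banach $D_m$-module. These actions define the $D^\dagger$-action on $E$.

*Proof.* Fix $\lambda_1\in(\lambda_0,1)$ and $m_0$ with $\omega_{m_0}>\lambda_1$. Let $m\ge m_0$.

*Step 1. Every continuous $D$-linear map $\phi$ from $E_{\lambda_1}$ to a Banach $D_m$-module extends continuously to $E_\mu$ for $\lambda_1\le\mu<\omega_m$.*

Such extensions are unique and $D$-linear, by density. Let $\Lambda$ be the supremum of the $\mu$ for which one exists, and suppose $\Lambda<\omega_m$.

Apply (R) at $\Lambda$ to each pair $(i,b)$. Both $\omega_m^{-\epsilon}\Gamma_\Lambda(g)$ and $\Gamma_\Lambda(x)$ are less than $\Lambda^{-1}$. By log-convexity between $\lambda'$ and $\Lambda$, there is $\kappa<1$ such that, for all $\lambda<\Lambda$ close to $\Lambda$,
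$$\max\big(\omega_m^{-\lceil\epsilon h\rceil}\|g_h\|_\lambda,\ \|x_h\|_\lambda\big)=O\big((\kappa/\lambda)^h\big).\tag{3}$$

Given $\mathbf h\in\mathbb N^r$, choose $i$ with $h_i$ maximal. Multiply the identity for $t_i^{-h_i}b$ by $\prod_{j\ne i}t_j^{-h_j}$, which commutes with $\partial_i$, and apply $\phi$. This gives
$$|\phi(t^{-\mathbf h}b)|=O\big(\kappa^{h_i}\lambda^{-|\mathbf h|}\big)=O\big((\kappa^{1/r}/\lambda)^{|\mathbf h|}\big).$$
For $\lambda$ close to $\Lambda$ we have $\lambda\kappa^{-1/r}>\Lambda$. So $\phi$ extends beyond $\Lambda$, a contradiction.

*Step 2. A finitely generated universal module.*

Let $G_m$ be the quotient of $D_m\widehat\otimes_KE_{\lambda_1}$ by the closed span of the elements $PQ\otimes x-P\otimes Qx$, for $Q\in D$. The map $\iota:E_{\lambda_1}\to G_m$ has dense image. It is universal among continuous $D$-linear maps to Banach $D_m$-modules.

By (1), every $y\in G_m$ can be written
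$$y=\sum P_{\mathbf h,b}\,\iota(t^{-\mathbf h}b),\qquad |P_{\mathbf h,b}|\le C|y|\lambda_1^{|\mathbf h|}.$$
By Step 1, $|\iota(t^{-\mathbf h}b)|=O(\mu^{-|\mathbf h|})$ for some $\mu>\lambda_1$. Hence there is $H$, independent of $y$, such that the terms with $|\mathbf h|>H$ have sum of norm at most $|y|/2$. By iteration, the finitely many $\iota(t^{-\mathbf h}b)$ with $|\mathbf h|\le H$ generate $G_m$.

*Step 3. $\varinjlim G_m\simeq E$.*

The universal property gives continuous $D_m$-linear maps $G_m\to E_\mu$ for $\mu$ near $1$. Step 1 gives continuous maps $E_\mu\to G_{m'}$ for $m'$ large. The composites in both orders agree with the transition maps on the dense image of $E_{\lambda_1}$, hence everywhere. So the $D^\dagger$-linear map $\varinjlim G_m\to E$ is bijective.

*Step 4. Localization.*

Steps 1–3 also hold on every principal open $\mathfrak U\subset\mathfrak X$, with the affinoid norms. Indeed, the identities in (R) and the bounds (3) restrict to $\mathfrak U$.

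A finitely generated module over a noetherian Banach algebra is canonically a Banach module, and linear maps from it to Banach modules are continuous. Also $E_{\lambda_1}(\mathfrak U)=\mathcal O(\mathfrak U)_K\widehat\otimes_{A_K}E_{\lambda_1}$. It follows that $D_m(\mathfrak U)\otimes_{D_{m_0}}G_{m_0}$ has the universal property of $G_m(\mathfrak U)$. Therefore
$$\mathcal E(\mathfrak U)\simeq D^\dagger(\mathfrak U)\otimes_{D_{m_0}}G_{m_0},$$
compatibly with restriction. A finite presentation of $G_{m_0}$ now gives one of $\mathcal E$ over the coherent sheaf of rings $\mathcal D^\dagger$. ∎

## 4. Type one implies (R)

We treat two settings together.

* **(C)** A curve chart on which $\mathcal E$ has type one. Sections are taken in $M$, and $\rho$ ranges over $(\lambda_0,1)$.
* **(T)** A tame chart, with $\lambda_0$ as in Lemma 2.4. For each $i\le r$, we assume there is a closed point of $T_i$, on no other $T_j$, at which $\mathcal E$ has type one along the fibre of $(t_j)_{j\ne i}$. Sections are taken in $E_{\lambda_0}$, and $\rho$ ranges over $[\lambda_0,1]^r$.

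Fix $i$, $b\in\mathcal B$ and $\lambda\in(\lambda_0,1)$. Drop the index $i$ from $t,\partial,\theta$. In setting (C), $\lambda^{(i)}$ means $\lambda$.

**Lemma 4.1.** *There are sections $u_j,w_j$, for $j\ge0$, with*
$$b=(\theta-j)u_j+w_j,$$
*such that $\gamma_\rho(u),\gamma_\rho(w)\le1$ for all $\rho$, and $\gamma_{\lambda^{(i)}}(w)<1$. In setting (C), $w_j\in M^0$.*

*Proof.* In setting (C), Lemma 2.2 handles the component of $b$ in $M^+$, with no remainder. So there we may suppose $b\in M^0$.

Choose $J=[\alpha,\beta]\subset(\lambda_0,1)$ with $\alpha<\lambda<\beta$. Let $(a_l)$ be an exponent on $J$ of $M^0$ in setting (C), or of the module on the chosen curve in setting (T). For large $j$ put
$$m=m(j)=1+\max\{v_p(a_l-h):\ h\in\mathbb Z\cap[j/2,3j/2],\ \text{all } l\}.$$
The type one hypothesis gives $m(j)=o(j)$. Define
$$w_j=e_{j,m}b,\qquad u_j=f_j(\theta)b,$$
where $f_j(z)$ is $0$ on $j+p^m\mathbb Z_p$ and $(z-j)^{-1}$ elsewhere. For the remaining $j$, take $u_j=0$ and $w_j=b$. The required identity holds. Since $|f_j|_m\le p^m$, (2) gives $\gamma_\rho(u),\gamma_\rho(w)\le1$.

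To prove decay, we construct linear forms $\ell_{m,l}$ over $J$, of weight $-a_l$ modulo $p^m$ and norm at most $p^{O(m)}$, such that for all sections $w$,
$$|w|_{\lambda^{(i)}}\le p^{O(m)}\max_l|\ell_{m,l}(w)|_{\lambda^{(i)}}.\tag{4}$$

In setting (C), take the basis of $(M_J^0)^\vee$ dual to $(v_{m,l})$.

In setting (T), the region where $|t_i|\in J$ and the other coordinates have absolute value $1$ is a product $Y\times\{|t|\in J\}$. Here $Y$ is affinoid with smooth irreducible reduction. The annulus of the chosen curve is the fibre over a point of $Y$. Lift the dual basis from this fibre with norms at most $p^{O(m)}$, by the open mapping theorem. Then apply $e_{-a_l,m}$ in the dual module. The results are still lifts, they have the right weights, and their norms are at most $p^{O(m)}$ by (2).

Specialization to the fibre does not increase Gauss norms. So the exterior product of the lifts has norm at least $p^{-O(m)}$ at $\lambda^{(i)}$. Cramer's rule gives (4). (For related comparisons of generic and special exponents, see [S].)

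The function $\ell_{m,l}(w_j)$ involves only powers $t^q$ with $j-q\equiv a_l\pmod{p^m}$. By the choice of $m$, these satisfy $|q|>j/2$. Its norm over $J$ is at most $p^{O(m)}$. Hence its norm at $\lambda^{(i)}$ is at most
$$p^{O(m)}\max(\alpha/\lambda,\lambda/\beta)^{j/2}.$$
Since $m=o(j)$, (4) finishes the proof. ∎

**Lemma 4.2.** *Let $0<\epsilon\le1/2$ and $s=\lceil\epsilon h\rceil$. There are sections $U_h,W_h$, for $h\ge1$, with*
$$t^{-h}b=\partial^{[s]}(t^{s-h}U_h)+t^{-h}W_h,\tag{5}$$
*such that $\gamma_\rho(U),\gamma_\rho(W)\le1$ for all $\rho$, and $\gamma_{\lambda^{(i)}}(W)<1$.*

*Proof.* Let $L_0,\dots,L_{s-1}$ be the Lagrange interpolation polynomials for the nodes $0,\dots,s-1$. They are integer-valued and sum to $1$. Moreover
$$(z-q)L_q(z)=c_q\binom zs,\qquad c_q=(-1)^{s-1-q}s\binom{s-1}q\in\mathbb Z.$$
Put $\Theta=\theta+s-h$ and
$$U_h=\sum_qc_qu_{h-s+q},\qquad W_h=\sum_qL_q(\Theta)w_{h-s+q}.$$
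Apply $L_q(\Theta)$ to the identity $b=(\Theta-q)u_{h-s+q}+w_{h-s+q}$ and sum over $q$. We get $b=\binom\Theta sU_h+W_h$. This is (5), because $\partial^{[s]}t^{s-h}=t^{-h}\binom\Theta s$.

Each $L_q(\Theta)$ is an integer combination of the $\binom\theta l$ with $l<s$. So it has norm $O(h^n)$ on $M^0$ in setting (C), and on $E_{\lambda_0}$ in setting (T), for each $|\cdot|_\rho$. All indices $h-s+q$ lie in $[h/2-1,h]$. The bounds now follow from Lemma 4.1. ∎

**Proposition 4.3.** *Condition (R) holds in settings (C) and (T).*

*Proof.* In setting (T), take $g_h=t^{s-h}U_h$ and $x_h=t^{-h}W_h$. They grow at most exponentially in $E_{\lambda_0}$, and $\Gamma_\lambda(g)\le\lambda^{\epsilon-1}$.

Let $\rho\in\{\lambda,1\}^r$. If $\rho_i=1$, then $\gamma_\rho(x)\le1$. If $\rho_i=\lambda$, the logarithmic segment from $\lambda^{(i)}$ to $\rho$ is either a point or extends beyond $\rho$ inside $[\lambda_0,1]^r$. Convexity then gives $\gamma_\rho(W)<1$. Thus $\Gamma_\lambda(x)<\lambda^{-1}$.

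In setting (C), choose $R\ge1$ such that $\partial^{[s]}$ has norm at most $R^s$ for every $|\cdot|_\sigma$ with $\sigma\in[\lambda_0,1]$. Fix $\rho\in(\lambda,1)$, and choose $\epsilon\le1/2$ with $R^\epsilon/\rho<1/\lambda$.

Write $t^{s-h}U_h=g_h+z_h$ as in Lemma 2.3. Put
$$x_h=t^{-h}b-\partial^{[s]}g_h .$$
Both $g_h$ and $x_h$ grow at most exponentially in every $E_{\lambda'}$ with $\lambda'>\lambda_0$. Lemma 2.3 gives
$$\Gamma_\lambda(g)\le\lambda^{\epsilon-1},\qquad\gamma_1(g)\le\rho^{-1},\qquad\gamma_\lambda(z)\le\rho^{-1}.$$
Hence $\gamma_1(x)\le R^\epsilon/\rho<1/\lambda$. On the annulus we have $x_h=\partial^{[s]}z_h+t^{-h}W_h$, so
$$\gamma_\lambda(x)\le\max\big(R^\epsilon/\rho,\ \gamma_\lambda(W)/\lambda\big)<1/\lambda.\qquad∎$$

## 5. Necessity of type one

**Proposition 5.1.** *On a curve chart, suppose that $E=\theta E+E_\lambda$ for some $\lambda<1$. Then $\mathcal E$ has type one.*

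*Proof.* We may suppose $\lambda>\lambda_0$. Iteration gives $E=\theta^sE+E_\lambda$ for all $s$.

Choose $J=[\mu,\beta]$ with $\lambda^{1/3}<\mu<\beta<1$. Take an exponent $(a_l)$ of $M^0$ on $J$, with bases $v_{m,l}$. Choose $c$ such that $p^{-cm}\le|v_{m,l}|_\rho\le p^{cm}$ for all $\rho\in J$.

Suppose $a_1$ does not have type one. Then for all small $\epsilon>0$ there are infinitely many $h>0$ with
$$a_1\equiv h\pmod{p^m},\qquad m=\lfloor\epsilon h\rfloor\geq1.$$
Fix such an $\epsilon$, small enough that
$$p^{2c\epsilon}<(\beta/\mu)^{1/4},\qquad p^{(n+2c)\epsilon}<(\mu^3/\lambda)^{1/2}.\tag{6}$$
From now on $h$ runs through this infinite set.

For $x\in M_J$, let $x^0$ be its component in $M^0_J$. Let $\sigma_h(x)$ be the supremum of the norms of the Laurent coefficients of $e_{0,m}x^0$ in degrees $\le-h/2$. This is a continuous seminorm on $M_J$. If $x$ extends to the radius $\rho$, then
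$$\sigma_h(x)\le\rho^{h/2}|e_{0,m}x^0|_\rho .$$

We claim that $\sigma_h(x)=O(p^{nm}\lambda^{h/2})$ for each $x\in M_J$.

* If $x$ extends to $[\lambda,\beta]$, this follows from (2).
* If $x\in E_\mu$, write $x=\theta^sy+z$ with $y\in E$ and $z\in E_\lambda$. The function giving $e_{0,m}\theta^s$ has norm $p^{-sm}$. So (2), at a radius where $y$ is defined, gives $\sigma_h(\theta^sy)=O(p^{(n-s)m})$. For $s$ large this is $O(\lambda^{h/2})$.

By Lemma 2.3, every $x\in M_J$ is a sum of elements of these two kinds. This proves the claim. Banach–Steinhaus now gives a constant $C$ with
$$\sigma_h(x)\le Cp^{nm}\lambda^{h/2}\max_{\rho\in J}|x|_\rho\qquad\text{for all }x\text{ and }h.\tag{7}$$

Take $x=t^{-h}v_{m,1}$. It has weight $0$ modulo $p^m$, and norm at most $p^{cm}\mu^{-h}$ over $J$.

At $\rho=\sqrt{\mu\beta}$, the terms of $v_{m,1}$ of degree $|q|>h/2$ have norm at most $p^{cm}(\mu/\beta)^{h/4}$. By (6) this is less than $p^{-cm}$. So some term of degree $|q|\le h/2$ has norm at least $p^{-cm}$ at $\rho$. Its coefficient has norm at least $p^{-cm}\mu^{h/2}$, and it occurs in $x$ in degree $q-h\le-h/2$.

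Thus $\sigma_h(x)\ge p^{-cm}\mu^{h/2}$. Now (7) gives $(\mu^3/\lambda)^{h/2}\le Cp^{(n+2c)m}$, which contradicts (6) for large $h$. ∎

## 6. Coherent isocrystals are holonomic

We use dimension theory at finite level ([B2, §5], [V, Chapter III], [C2]). Let $\mathcal G\ne0$ be a coherent $\widehat{\mathcal D}^{(m)}_{\mathbb Q}$-module. Its dimension is that of the characteristic variety of a lattice modulo $\pi$. We need these facts.

* The least $i$ with $\mathcal Ext^i(\mathcal G,\widehat{\mathcal D}^{(m)}_{\mathbb Q})\ne0$ is $2d-\dim\mathcal G$.
* The $i$-th $\mathcal Ext$ has dimension at most $2d-i$.
* For coherent $\mathcal D^\dagger$-modules, $\mathcal Ext^i(-,\mathcal D^\dagger)=0$ when $i>d$. This follows from Bernstein's inequality, which holds without Frobenius structure [C2].

By the first two facts, the $d$-th step of the filtration given by the biduality spectral sequence is the largest coherent submodule of dimension at most $d$. In particular, forming that submodule commutes with restriction to open subsets.

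**Proposition 6.1.** *For any divisor $T$, an isocrystal $\mathcal E$ on $(\mathfrak X,T)$ that is $\mathcal D^\dagger$-coherent is holonomic.*

*Proof.* We use a $\pi$-adic version of Bernstein's counting argument. We may suppose that $\mathfrak X=\operatorname{Spf}A$ has coordinates and that $T=\{f=0\}$. In this proof, $E_\lambda$ denotes the sections on $\{|f|\ge\lambda\}$.

Choose $\lambda$ and $b_1,\dots,b_N$ that generate $E_\lambda$ over the ring of functions and generate $E$ over $D^\dagger$. Fix $\mu\in(\lambda,1)$.

The space $E$ is the union of the Banach modules $\sum_j D_mb_j$. By the Baire and closed graph theorems, one of them, say $G$, contains $E_\mu$ with continuous inclusion. Increase $m$ so that a finite set of defining relations among the $b_j$ has coefficients in $D_m$. Then $E=D^\dagger\otimes_{D_m}G$. By flatness and the facts above, it suffices to prove $\dim G\le d$.

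Replace $G$ by its quotient by the largest submodule of dimension at most $d$. We keep a continuous $D$-linear map $\iota:E_\mu\to G$. Suppose $G\ne0$. We obtain a contradiction by finding an open set on which $G$ is nonzero of dimension at most $d$.

Put
$$G^\circ=\sum_j\widehat D^{(m)}\iota(b_j),\qquad F_s=\sum_jD^{(m)}_{\le s}\,\iota(b_j),$$
where $D^{(m)}_{\le s}$ denotes the integral operators of level $m$ and order at most $s$. The images $\overline F_s$ of the $F_s$ form a good filtration of $\overline G=G^\circ/\pi G^\circ$.

Let $\mathfrak q\subset A$ be a generic point of the support of $\overline G$, and let $e=\dim A/\mathfrak q$. Then $\dim A_{\mathfrak q}=d-e+1$. The $p^{m+1}$-th powers of functions are central in $D^{(m)}/\pi$. Hence a single power of $\mathfrak q$ kills $\overline G_{\mathfrak q}$.

The elements of $D^{(m)}_{\le s}b_j$ have norm at most $p^{O(s)}$ in $E_\lambda$. Expand them as in (1), in terms of the $f^{-h}b_j$. Since $|\iota(f^{-h}b_j)|=O(\mu^{-h})$, there is an integer $c_1$ such that the terms with $h>c_1s$ map into $\pi^sG^\circ$. So there are integers $c_2,c_3$ such that, for all $s\geq1$,
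$$F_s\ \subset\ \pi^sG^\circ+\sum_{j=1}^NA\,\pi^{-c_2s}\iota(f^{-c_1s}b_j)\ \subset\ \pi^{-c_3s}G^\circ .$$

Modulo $\pi^sG^\circ$, the middle module has $N$ generators, and its localization at $\mathfrak q$ is killed by $\mathfrak q^{O(s)}$. Its length at $\mathfrak q$ is therefore $O(s^{d-e+1})$.

On the other hand, the image of $F_s$ in $G^\circ/\pi^sG^\circ$ has length at least $s\cdot\operatorname{length}(\overline F_s)_{\mathfrak q}$ at $\mathfrak q$. Indeed, each of its $s$ graded pieces for the induced $\pi$-adic filtration contains a copy of $\overline F_s$. Hence
$$\operatorname{length}(\overline F_s)_{\mathfrak q}=O(s^{d-e}).$$
So the fibre of the characteristic variety over $\mathfrak q$ has dimension at most $d-e$. Since $\mathfrak q$ is a generic point of the support, $G$ has dimension at most $d$ on a neighbourhood of $\mathfrak q$. ∎

## 7. Proofs of the theorems

We use Berthelot's theorem that proper direct images preserve $\mathcal D^\dagger$-coherence [B2, §4.3]. For proper $\mathfrak X$, the direct image of an isocrystal to $\operatorname{Spf}\mathcal V$ is its de Rham cohomology, that is, its rigid cohomology up to a shift. So a $\mathcal D^\dagger$-coherent isocrystal on a proper $\mathfrak X$ has finite-dimensional rigid cohomology.

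### Proof of Theorem A

First consider an isocrystal on a curve chart. If it has type one, it is holonomic by Propositions 4.3, 3.1 and 6.1.

Conversely, suppose it is coherent. Then $E$ has finitely many $D^\dagger$-generators, and they lie in some $E_\lambda$. Since $\partial^{[s]}=\partial\,\partial^{[s-1]}/s$ and $|1/s|\le s$, we have $D^\dagger=\partial D^\dagger+A_K$. Thus $E=\partial E+E_\lambda$. Multiplying by $t$ gives $E=\theta E+E_\lambda$, and Proposition 5.1 gives type one.

Near a point of $T$ we have $\mathcal G=\mathcal G({}^\dagger Z)$, so conditions 1–3 are equivalent there.

On $X\setminus T$, each $\mathcal H=\mathcal H^l(\mathcal G)$ is coherent, and it is holonomic outside $Z$. So $\mathcal Hom(\mathcal H,\mathcal D^\dagger)$ has finite support there. It embeds locally in a free $\mathcal D^\dagger$-module, so it is zero. The $\mathcal Ext^i$ vanish for $i>1$. Hence $\mathcal H$ is always holonomic on $X\setminus T$. This proves the equivalence of 1, 2 and 3.

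In the proper case, 2 implies 4 by the remark above. Assume 4. We may suppose $X$ connected and $T\ne\emptyset$.

Let $V_\lambda\subset\mathfrak X_K$ be the affinoid obtained by removing the open discs of radius $\lambda$ at the points of $T$. Then $H^1_{\rm rig}$ is the cokernel of $\nabla$ on the direct limit of the sections over the $V_\lambda$. Choose $\lambda$ such that forms on $V_\lambda$ span it.

Take a chart at a point of $T$, and $u\in E_\mu$ with $\mu>\lambda$. The affinoid $V_\lambda$ is covered by $V_\mu$ and the annuli of radii $[\lambda,\mu]$. By acyclicity of this covering, there is a form $\eta$ on $V_\mu$ such that $u\,dt/t-\eta$ extends over the annulus at our point. That is, $u\,dt/t-\eta\in E_\lambda\,dt/t$.

Write $\eta=\nabla y+\eta_0$, with $\eta_0$ defined on $V_\lambda$. Then $u\in\theta E+E_\lambda$. Proposition 5.1 gives 3. ∎

### Proof of Theorem B

Condition 3 puts every chart in setting (T). It therefore implies 2, by Propositions 4.3 and 3.1. Conditions 1 and 2 are equivalent by Proposition 6.1.

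Assume 2, and let $C$ and $x$ be as in 3. Choose a chart at $x$ with $r=1$ in which $C=\{t_2=\dots=t_d=1\}$. Shrink it so that these equations define a curve chart. Choose $E_\lambda$ containing a finite set of $D^\dagger$-generators of $E$.

Modulo $\partial_1D^\dagger$, every operator has the form $\sum_{s_1=0}\partial^{[\mathbf s]}a_{\mathbf s}$, with $a_{\mathbf s}$ decreasing exponentially. Such operators preserve $E_\lambda$. Indeed, for $j>1$ the norms of $\partial_j^{[s]}=t_j^{-s}\binom{\theta_j}s$ on $E_\lambda$ grow polynomially, by Lemma 2.4 and §2.2.

Hence $E=\theta_1E+E_\lambda$. Restriction to the curve is surjective and commutes with $\theta_1$, so the same equality holds on the curve. Proposition 5.1 gives 3. ∎

### Proof of Theorem C

We use two further results.

**Tame reduction** (Kedlaya [K3, Theorem 3.1.3]). *Let $E$ be an overconvergent isocrystal on a smooth irreducible variety $U$. There is a dominant, generically finite morphism $Y\to U$ with the following property. For every dominant $U'\to Y$, where $U'$ is the complement of a strict normal crossings divisor in a smooth variety, the pullback of $E$ is tame along that divisor.* No Frobenius structure is assumed.

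**Descent** (Caro [C4, 5.3.1 and its proof], used in the same way in [C5]). *Let $\mathcal E$ be an isocrystal on $(\mathfrak X,T)$. Let $a:X'\to X$ be a generically étale alteration, with $X'$ smooth and closed in $\mathbb P^N_X$, and with $a^{-1}(T)$ a strict normal crossings divisor. Let $q:\widehat{\mathbb P}^N_{\mathfrak X}\to\mathfrak X$ be the projection. Then $\mathcal E$ is a direct summand of $q_+\operatorname{sp}_+(a^*\mathcal E)$.* Locally, $\operatorname{sp}_+(a^*\mathcal E)$ is the direct image, under a closed immersion, of the isocrystal $a^*\mathcal E$ on a lift of $X'$.

Smooth proper curves lift to $\mathcal V$. So Theorem A gives $1\Leftrightarrow2$ and $3\Rightarrow1$.

*Proof of $1\Rightarrow3$.* Condition 1 is stable under pullback, and holonomicity is local. So we may suppose $U=X\setminus T$, with $X$ affine and irreducible.

Take $Y$ irreducible as in tame reduction, and let $F$ be the separable closure of $k(X)$ in $k(Y)$. Apply de Jong's theorem [dJ, Theorem 4.1] to the normalization of $X$ in $F$. It gives a projective, generically étale alteration $a:X'\to X$ with $X'$ smooth, $F\subset k(X')$, and $a^{-1}(T)$ a strict normal crossings divisor.

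We check that $a^*E$ is tame. For some $e$ we have $k(Y)\subset k(X')^{1/p^e}$. So $a^*E$ becomes tame after pullback by the $e$-th relative Frobenius. On the annulus at a generic point of the boundary, this pullback is an extension of the base field followed by $t\mapsto t^{p^e}$. Near the boundary it replaces the intrinsic radius by its $p^e$-th root [K1, §10.4]. Hence that radius was already $1$.

By condition 1 and Theorem B, $a^*E$ is $\mathcal D^\dagger$-coherent on local lifts of $X'$. So $\operatorname{sp}_+(a^*E)$ and its direct image under $q$ are $\mathcal D^\dagger$-coherent. By descent, $E$ is coherent on $\mathfrak X$. By Proposition 6.1 it is holonomic.

*Overcoherence.* Let $U=X\setminus T$ with $\mathfrak X$ proper. A smooth pullback of $E$, localized outside a divisor, is one of the isocrystals in condition 3. So 3 implies overcoherence.

Conversely, a morphism $C\to U$ extends to $g:\overline C\to X$ on the smooth compactification, and $g$ lifts locally. Overcoherence is stable under $g^!$ [C3, §3.1], and $g^!E$ is the pulled-back isocrystal up to a shift. Theorem A gives type one at the points over $T$. At the other points at infinity the isocrystal extends, so its exponent is zero. Thus 1 holds.

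*Finiteness of cohomology.* Assume condition 2. By [K4], the open sets $U_0\subset U$ that admit a finite étale map $f:U_0\to\mathbb A^d$ form a basis of the topology.

For such a $U_0$, the isocrystal $f_*E$ satisfies condition 2, because its cohomology on a curve $C\to\mathbb A^d$ is that of $E$ on $C\times_{\mathbb A^d}U_0$. So $f_*E$ is holonomic on $\widehat{\mathbb P}^d$. Hence $H^i_{\rm rig}(U_0,E)=H^i_{\rm rig}(\mathbb A^d,f_*E)$ is finite-dimensional for all $i$.

Now argue by induction on $i$. Suppose $H^{i-1}_{\rm rig}$ is finite-dimensional on every open subset of $U$. By Mayer–Vietoris, $H^i_{\rm rig}$ is then finite-dimensional on every finite union of such $U_0$, hence on every open subset of $U$. ∎
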